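# A flow-free proof of the charged Penrose inequality for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the inequality of de Lima, Girão, Lozório and Silva between the mass, the charge and the total mean curvature of the horizon of an asymptotically flat graph. The proof uses one curvature identity and one scalar elliptic equation to reduce it to the ordinary positive mass theorem on $\mathbb R^n$. The horizon need not be star-shaped or connected. We also show that the key proposition of the original proof is false, so the new argument fills a gap.

## 1. The theorem

Let $n\ge3$ and $\omega=|S^{n-1}|$. Let $\Omega\subset\mathbb R^n$ be a connected exterior domain with smooth compact boundary $\Sigma\neq\emptyset$. Let $(M,g)\subset\mathbb R^n\times\mathbb R$ be a smooth hypersurface whose interior is a graph $t=u(x)$ over $\Omega$, and which meets $\{t=0\}$ orthogonally along $\partial M=\Sigma$.

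As in [1], assume that the scalar curvature $R$ is integrable and that
$$|D^ju|=O(r^{1-j-\sigma/2})\quad(j=1,2,3),\qquad \sigma>\tfrac{n-2}2 .$$
Let $E$ be a smooth vector field on $M$ with
$$\operatorname{div}E=0,\qquad |E|=O(r^{1-n}),\qquad R\ge(n-1)(n-2)|E|^2. \tag{1}$$
Let $H$ be the mean curvature of $\Sigma\subset\mathbb R^n$, positive on spheres. Put
$$m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r},\qquad Q=\frac1\omega\int_\Sigma\langle E,\nu\rangle,$$
$$h=\frac1{(n-1)\omega}\int_\Sigma H,\qquad \mathfrak R=\Big(\frac{|\Sigma|}\omega\Big)^{\frac{n-2}{n-1}},$$
where the unit normal $\nu$ points into $M$. By (1), $Q$ is also the charge at infinity.

**Theorem.** *If $H\ge0$, then*
$$m\ge\frac12\Big(h+\frac{Q^2}h\Big). \tag{2}$$
*In particular $m\ge|Q|$. If $m=|Q|$, then $\Sigma$ is a union of round spheres and $m\ge\mathfrak R$, so $M$ is not a subextremal Reissner–Nordström–Tangherlini (RNT) slice.*

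### Previous results

For star-shaped $\Sigma$, this is the main theorem of de Lima, Girão, Lozório and Silva [1, Theorem 3.1]. Theirs is the only argument for (2) that I know of. It uses the Gerhardt–Urbas theorem on inverse mean curvature flow, the Guan–Li inequality $h\ge\mathfrak R$, and a transfer of $E$ to Euclidean space. That transfer is invalid, and the resulting Proposition 4.1 of [1] is false (Example A below).

The proof in [1] treats graphs, as we do. Its Definition 3.2 would also admit hypersurfaces that are graphs only near infinity, but for those (2) is false (Example B).

The case $Q=0$ is due to Lam [2]. The inequality $m\ge|Q|$ is known independently of [1]: see Gibbons–Hawking–Horowitz–Perry [3] for $n=3$, and Raulot [4] and McCormick [5] for higher dimensions. For outermost horizons, the bound $\mathfrak R\le m+\sqrt{m^2-Q^2}$ is due to Khuri–Weinstein–Yamada [6] for $n=3$, and the preprint [7] treats $n\ge4$. These results do not give (2), which puts $h$ in place of $\mathfrak R$.

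### What is new

The proof below uses no curvature flow, no Alexandrov–Fenchel or Penrose inequality, and nothing from [1]. It also removes star-shapedness and connectedness. Apart from textbook elliptic theory, its only input is Witten's positive mass theorem, without charge or horizon, in the version with a corner due to Miao and Shi–Tam. We use the following case of [8, Theorem 1.1 and Proposition 5.1].

**Positive mass theorem.** *Let $\tilde g$ be a metric on $\mathbb R^n$ that is smooth up to a closed hypersurface from each side, with both sides inducing the same metric and mean curvature on it. Suppose that $\tilde g$ has nonnegative scalar curvature elsewhere, and that $|\tilde g-\delta|+r|\partial\tilde g|=O(r^{-\tau})$ with $\tau>\frac{n-2}2$. If the limit defining its mass exists, then that limit is nonnegative.*

We fill in the horizon with a flat region and apply this theorem to
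$$\tilde g=N^{\frac2{n-2}}\Big(g-\frac{b^2}{N^2}\,dt^2\Big) \tag{3}$$
for a suitable function $N$. Throughout, $a,b>0$ are constants with $a^2+b^2=1$, and $c=\frac{n-1}{n-2}\in(1,2]$. The model is the RNT slice, where $a=|Q|/m$ and $N=1-Q^2/(mr^{n-2})$ make $\tilde g$ flat.

The ansatz combines a warped graph deformation, as in Bray–Khuri [9], with a conformal absorption of the charge, as in [5]. Controlling total mean curvature by gluing in a flat region is an idea of Shi–Tam [10].

## 2. The curvature identity

Unmarked operators and inner products refer to $g$. Set
$$\Theta=(1+|Du|^2)^{-1/2},\qquad s=|\nabla t|=\sqrt{1-\Theta^2},\qquad V=\Theta^3(u_iu_{jj}-u_ju_{ij})\,\partial_i .$$
The function $\Theta$ is smooth on $M$ and vanishes exactly on $\Sigma$. On a regular level set of $t$, let $\nu=\nabla t/s$, and let $H$ be its mean curvature in $\mathbb R^n$. Since (3) and $V$ are unchanged by $t\mapsto-t$, we may compute near each component of $\Sigma$ as if $t$ increased into $M$.

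For a smooth function $N\ge b$, define
$$y=\sqrt{N^2-b^2s^2},\qquad \Pi=\frac{b^2}{N^2}\big(s^2I-\nabla t\otimes dt\big),$$
$$Y=\frac Ny\big(cI-(c-1)\Pi\big)\nabla N+\frac{b^2\Theta}y\,V.$$
Then $\Theta N\le y\le N$ and $0\le\Pi\le I$, and (3) is a Riemannian metric off $\Sigma$.

**Lemma 1.**

*(i) We have $\operatorname{div}V=\Theta R$. On regular level sets, $\langle V,\nu\rangle=s^2H$.*

*(ii) On $\Sigma$ we have $(n-1)|E|\le H$, with equality only at umbilic points.*

*(iii) Off $\Sigma$, the scalar curvature $\tilde R$ of $\tilde g$ satisfies*
$$\tfrac12\,yN^{\frac2{n-2}}\tilde R\ \ge\ b^2\Theta R+(n-1)a\langle E,\nabla N\rangle-\operatorname{div}Y. \tag{4}$$

*(iv) The $\tilde g$-mean curvature of a regular level set off $\Sigma$ satisfies $N^c\tilde H=\langle Y,\nu\rangle+\Theta yH$.*

The divergence formula in (i) is Lam's identity [2].

*Proof.* Parts (i) and (iii) follow from identities between continuous functions. On the interior of $\{Du=0\}$, the identities (i) and (8) below are trivial. It therefore suffices to derive them where $Du\ne0$.

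There, the orthogonal trajectories of the level sets give coordinates in which
$$\delta=\eta^2dt^2+\gamma_t,\qquad \eta=\Theta/s.$$
Primes refer to $\gamma_t$. If $A$ is the Euclidean second fundamental form of a level set, then $R'=H^2-|A|^2$. Splitting $V$ into normal and tangential parts gives
$$V=s^3Z,\qquad Z=H\partial_t+\nabla'\eta .$$
Since $\nu=s\partial_t$, this gives $\langle V,\nu\rangle=s^2H$.

In a metric $\ell^2dt^2+\gamma_t$, the level sets have second fundamental form $(\eta/\ell)A$. By the Gauss and Riccati equations, its scalar curvature $R_\ell$ satisfies
$$\ell R_\ell=\ell R'-2\partial_t\Big(\frac{\eta H}\ell\Big)-\frac{\eta^2}\ell\big(H^2+|A|^2\big)-2\Delta'\ell. \tag{5}$$
For the flat metric, $\ell=\eta$, this says $\operatorname{div}(sZ)=\Theta R'$. Subtract $\eta/\ell$ times the flat case from (5). With $G=\ell^2-\eta^2$, we obtain
$$\ell R_\ell=\frac G\ell R'-2Z\Big(\frac\eta\ell\Big)-\operatorname{div}'\frac{\nabla'G}\ell. \tag{6}$$

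*Parts (i) and (ii).* For $g$ we have $G=1$ and $\ell=1/s$, so
$$R=s^2R'-2sZ(\Theta). \tag{7}$$
Hence $\operatorname{div}V=s^2\Theta R'+sZ(s^2)=\Theta R$.

The coordinates extend smoothly to $\Sigma$, where $s=1$, $\eta=0$ and $\partial_t\Theta\ge0$. Thus, on $\Sigma$,
$$(n-1)(n-2)|E|^2\le R=R'-2H\partial_t\Theta\le R'\le\tfrac{n-2}{n-1}H^2.$$
The last inequality is an equality only at umbilic points.

*Part (iii).* For $\bar g=g-b^2N^{-2}dt^2$ we have $G=1-b^2/N^2$ and $\ell=y/(Ns)$. A field $X$ tangent to the level sets satisfies $\operatorname{div}X=s\operatorname{div}'(X/s)$. So (6), multiplied by $Ns$, becomes
$$y\bar R=\frac{N^2-b^2}y\,s^2R'-2sN\,Z\Big(\frac{N\Theta}y\Big)-2N\operatorname{div}\frac{\Pi\nabla N}y .$$
From $y^2=N^2-b^2+b^2\Theta^2$, a comparison of the coefficients of $dN$ and $d\Theta$ gives
$$N\,d\Big(\frac{N\Theta}y\Big)=\frac{N^2-b^2}y\,d\Theta+b^2s^2\,d\Big(\frac\Theta y\Big).$$
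By (7), the first two terms in $y\bar R$ therefore add up to $(y-b^2\Theta^2/y)R-2b^2V(\Theta/y)$. Using (i), we get
$$y\bar R=\Big(y+\frac{b^2\Theta^2}y\Big)R+\frac2y\langle\Pi\nabla N,\nabla N\rangle-2\operatorname{div}\Big(\frac Ny\Pi\nabla N+\frac{b^2\Theta}yV\Big). \tag{8}$$

The volume element of $\bar g$ is $y/N$ times that of $g$, and $\bar\nabla N=(N/y)^2(I-\Pi)\nabla N$. The conformal change formula
$$N^{\frac2{n-2}}\tilde R=\bar R-2cN^{-1}\bar\Delta N+cN^{-2}|dN|_{\bar g}^2$$
now turns (8) into the key identity
$$\boxed{\,yN^{\frac2{n-2}}\tilde R=\Big(y+\frac{b^2\Theta^2}y\Big)R+\frac cy|\nabla N|^2+\frac{2-c}y\langle\Pi\nabla N,\nabla N\rangle-2\operatorname{div}Y.\,}$$
The third term on the right is nonnegative, because $c\le2$. By the arithmetic–geometric mean inequality and (1),
$$y+\frac{b^2\Theta^2}y\ge a^2y+2b^2\Theta,\qquad a^2yR+\frac cy|\nabla N|^2\ge2(n-1)a|E||\nabla N|.$$
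This proves (4).

*Part (iv).* In $\bar g$, a level set has unit normal $(N/y)\nu$ and mean curvature $N\Theta H/y$. Hence
$$N^c\tilde H=\frac{N^2\Theta H}y+\frac{cN}y\,\partial_\nu N .$$
Now use $N^2=y^2+b^2s^2$, $\Pi\nu=0$ and (i). ∎

## 3. The choice of $N$

For small $\varepsilon>0$, remove from $M$ the collar of $\Sigma$ of height $\varepsilon$. Call the remainder $M_\varepsilon$ and its boundary $\Sigma_\varepsilon$. Glue in the flat compact region $K_\varepsilon\subset\mathbb R^n$ bounded by the projection of $\Sigma_\varepsilon$. This gives $\hat M\cong\mathbb R^n$.

On $K_\varepsilon$ we take $u$ locally constant and $E=0$. There $\Theta=1$, $y=N$ and $Y=c\nabla N$, and (4) still holds. Subscripts $+$ and $-$ denote limits on $\Sigma_\varepsilon$ from $M_\varepsilon$ and from $K_\varepsilon$, with both unit normals pointing toward $M_\varepsilon$.

By Lemma 1(ii) and continuity, as $\varepsilon\to0$ we have, uniformly on $\Sigma_\varepsilon$,
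$$\Theta H=o(1),\qquad H-(n-1)|E|\ge-o(1). \tag{9}$$

We choose $N$ so that the right side of (4) vanishes and the mean curvatures match.

**Lemma 2.** *For small $\varepsilon$ there is a continuous function $N\ge b$ on $\hat M$, smooth up to $\Sigma_\varepsilon$ from each side, such that*
$$\operatorname{div}Y=b^2\Theta R+(n-1)a\langle E,\nabla N\rangle\quad\text{off }\Sigma_\varepsilon, \tag{10}$$
$$\langle Y,\nu\rangle_+-\langle Y,\nu\rangle_-=H\big(N-(\Theta y)_+\big)\quad\text{on }\Sigma_\varepsilon. \tag{11}$$
*Moreover, $|N-1|+r|\nabla N|=O(r^{-\tau})$ for some $\tau\in(\frac{n-2}2,\sigma)$, and $\int_{\Sigma_\varepsilon}N$ is bounded independently of $\varepsilon$.*

*Proof.* Let $\mathcal D$ be the completion of the compactly supported Lipschitz functions on $\hat M$ in the norm $\|\phi\|=\|\nabla\phi\|_{L^2}$. The $M_\varepsilon$ are uniformly bi-Lipschitz to $M$. So the Sobolev and trace inequalities bound $\phi$ in $L^{2n/(n-2)}(M_\varepsilon)$ and in $L^2(\Sigma_\varepsilon)$ by $C\|\phi\|$, with $C$ independent of $\varepsilon$. The decay assumptions give $V\in L^2(M)$, $E\in L^n(M)$ and $R\in L^{2n/(n+2)}(M)$.

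Put
$$P=\frac Ny\big(cI-(c-1)\Pi\big),\qquad F=\frac{b^2\Theta}yV,\qquad \beta=H\Big(1-\frac{\Theta y}N\Big),$$
where $\beta$ is evaluated on the $M_\varepsilon$ side of $\Sigma_\varepsilon$. Extend these coefficients to $N<b$ by their values at $N=b$. Then
$$I\le P\le (c/\Theta)I,\qquad |F|\le|V|,\qquad |\beta-H|\le\Theta|H|,$$
and $\inf_{\hat M}\Theta>0$. With $N=1+w$, the weak form of (10)–(11) is
$$B(w,\phi)=-\int_{\hat M}\big(\langle F,\nabla\phi\rangle+b^2\Theta R\phi\big)-\int_{\Sigma_\varepsilon}\beta\phi\qquad(\phi\in\mathcal D), \tag{12}$$
where
$$B(w,\phi)=\int_{\hat M}\big(\langle P\nabla w,\nabla\phi\rangle+(n-1)a\langle E,\nabla w\rangle\phi\big)+\int_{\Sigma_\varepsilon}\beta w\phi .$$

*Existence.* Freeze $P,F,\beta$ at $N=1+\hat w$, for any $\hat w\in\mathcal D$. Since $\operatorname{div}E=0$, (9) gives, for small $\varepsilon$,
$$B(w,w)\ge\|w\|^2+\int_{\Sigma_\varepsilon}\Big(\beta-\frac{(n-1)a}2\langle E,\nu\rangle\Big)w^2\ge\frac12\|w\|^2 .$$
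By Lax–Milgram, (12) has a unique solution $w$. It satisfies $\|w\|\le C_0$, with $C_0$ independent of $\hat w$ and $\varepsilon$.

The map $\hat w\mapsto w$ is weakly continuous on the ball of radius $C_0$. Indeed, a weakly convergent sequence has a subsequence converging almost everywhere on $\hat M$ and on $\Sigma_\varepsilon$. Dominated convergence lets us pass to the limit in (12), and the limit problem has only one solution. The Schauder–Tychonoff theorem therefore gives a fixed point. The trace inequality bounds $\int_{\Sigma_\varepsilon}N$.

*Lower bound.* Take $\phi=\min(N-b,0)\in\mathcal D$. Where $N<b$ we have $F=bV$ and $\beta=s^2H$. By Lemma 1(i), equation (12) becomes
$$B(\phi,\phi)=b(1-b)\int_{\hat M}\Theta R\,\phi\le0 .$$
Hence $\phi=0$, that is, $N\ge b$.

*Regularity and decay.* The De Giorgi–Nash theorem makes $N$ Hölder continuous. The coefficients are smooth in $x$ and in $N\ge b$ on each side of $\Sigma_\varepsilon$. Interior and transmission Schauder estimates then give the stated smoothness ([11, Chapters 6 and 8], [12, Chapter 3]).

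Since $w\in L^{2n/(n-2)}$, the interior estimates on rescaled annuli give $|w|+r|\nabla w|\to0$. Near infinity, (10) thus has the form
$$\big(c\,\delta^{ij}+o(1)\big)w_{ij}+o(r^{-1})\cdot Dw=O(r^{-\sigma-2}).$$
Fix $\frac{n-2}2<\tau<\min(\sigma,n-2)$. The functions $\pm Cr^{-\tau}$ are barriers, so $w=O(r^{-\tau})$. The interior estimate gives $\nabla w=O(r^{-\tau-1})$. ∎

## 4. Proof of the theorem

Replacing $E$ by $-E$ if necessary, assume $Q\ge0$. Take $N$ from Lemma 2 and define $\tilde g$ on $\hat M$ by (3).

By (4) and (10), $\tilde R\ge0$. Both sides induce the same metric on $\Sigma_\varepsilon$. On the conformally flat side,
$$N^c\tilde H_-=\langle Y,\nu\rangle_-+NH,$$
so Lemma 1(iv) and (11) give $\tilde H_+=\tilde H_-$. It remains to compute the mass $\tilde m$ of $\tilde g$.

At infinity,
$$\tilde g=\delta+\tfrac2{n-2}(N-1)\delta+a^2du^2+O(r^{-2\tau}),$$
and this expansion may be differentiated once. Up to errors $O(r^{-2\tau-1})$, which carry no flux at infinity,
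$$\partial_jg_{ij}-\partial_ig_{jj}=V^i,\qquad \partial_j\tilde g_{ij}-\partial_i\tilde g_{jj}=a^2V^i-2c\,\partial_iN,\qquad c\nabla N=Y-b^2V .$$
By (10) and Lemma 1(i), the field
$$J=Y-b^2V-(n-1)a(N-b)E$$
is divergence free on $M_\varepsilon$. Hence $\tilde m$ exists, and the positive mass theorem gives
$$0\le\tilde m=a^2m-a(1-b)Q-\frac1{(n-1)\omega}\int_{\Sigma_\varepsilon}\langle J,\nu\rangle_+ . \tag{13}$$

By (11) and (9), with the right side evaluated from $M_\varepsilon$,
$$
\begin{aligned}
\langle J,\nu\rangle_+-\langle Y,\nu\rangle_-
&=b(1-b)H+(N-b)\big(H-(n-1)a\langle E,\nu\rangle\big)-\Theta H(y-b^2\Theta)\\
&\ge b(1-b)H-o(1)N .
\end{aligned}
$$
The integral of $\langle Y,\nu\rangle_-$ vanishes, because $\operatorname{div}Y=0$ in $K_\varepsilon$. Insert this in (13), let $\varepsilon\to0$, and divide by $1-b$. Since $a^2=(1-b)(1+b)$, we get
$$(1+b)\,m\ge aQ+bh .$$
Taking $a=\frac{2q}{1+q^2}$ and $b=\frac{1-q^2}{1+q^2}$ gives
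$$2m\ge2qQ+(1-q^2)h$$
for $0<q<1$, and by continuity for $0\le q\le1$.

We have $h>0$, since $H\ge0$ and $\Sigma$ has a strictly convex point. Integrating Lemma 1(ii) gives $Q\le h$. We may therefore take $q=Q/h$, which yields (2). Hence also $m\ge|Q|$.

Suppose that $m=|Q|$. Then (2) forces $h=|Q|$, so equality holds in Lemma 1(ii) everywhere on $\Sigma$. Thus $\Sigma$ is a union of round spheres, of radii $\rho_i$ say, and
$$m=h=\sum\rho_i^{\,n-2}\ge\Big(\sum\rho_i^{\,n-1}\Big)^{\frac{n-2}{n-1}}=\mathfrak R .$$
An RNT slice of charge $e$ with $|e|<m$ has $\mathfrak R=m+\sqrt{m^2-e^2}>m$, so $M$ is not such a slice. ∎

## 5. Two examples

These justify the comments on [1] in Section 1. The proof above does not depend on them.

### Example A: the gap in the original proof

Proposition 4.1 of [1] asserts that
$$\frac{n-2}\omega\int_\Omega|E|_g^2\,dx\ge\frac{Q^2}h .$$
Take a subextremal RNT graph with nonzero charge, and add to $u$ a small nonradial bump compactly supported in $\Omega$. Then $R>0$ still holds. The coordinate spheres in $\Omega$ remain strictly mean convex in $M$, so the round horizon remains outermost.

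Let $X=Qx/|x|^n$ and $E=\Theta X$. For small $Q\neq0$, this field satisfies (1) and has charge $Q$. However,
$$|E|_g^2=\frac{|X|_\delta^2+(X\cdot Du)^2}{1+|Du|^2}\le|X|_\delta^2,$$
with strict inequality wherever $Du$ is not radial. Therefore
$$\frac{n-2}\omega\int_\Omega|E|_g^2\,dx<\frac{n-2}\omega\int_\Omega|X|_\delta^2\,dx=\frac{Q^2}h .$$

The error lies in Lemma 4.1 of [1]. The Disconzi–Khuri construction [13] cited there decreases the norm of a field when the metric is enlarged. The lemma applies it to the passage from $g$ to the smaller metric $\delta$.

### Example B: the whole hypersurface must be a graph

Let $\Sigma$ be a nonround ellipsoid, so that $\mathfrak R<h$ by the classical Minkowski inequality. Choose a smooth family of concentric ellipsoids $\Gamma_\lambda$, even in $\lambda$, with $\Gamma_0=\Sigma$ and with $\Gamma_\lambda$ round for $\lambda\ge1$. Scale them to have area $|\Sigma|e^{\kappa\lambda^2}$. Take $\kappa>0$ so small that the radius $\rho$ of $\Gamma_2$ satisfies $\rho^{n-2}<h$.

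Place $\Gamma_\lambda$ at height $\lambda/\varepsilon$, for $0\le\lambda\le2$. The resulting hypersurface meets $\{t=0\}$ orthogonally. Its metric is $(\varepsilon^{-2}+\zeta^2)d\lambda^2+\gamma_\lambda$, where $\zeta$ is the normal speed of the family. So $R=R'+O(\varepsilon^2)>0$ for small $\varepsilon$.

Near $\lambda=2$ the metric has the form
$$\big(1-2\mu(r)r^{2-n}\big)^{-1}dr^2+r^2g_{S^{n-1}},\qquad R=2(n-1)r^{1-n}\frac{d\mu}{dr},$$
with $0<2\mu<r^{n-2}$. Continue it as a hypersurface of revolution, with $\mu$ nondecreasing and eventually equal to a constant $m$ such that $2m<\rho^{n-2}$. Then $R\ge0$ and $2m<h$, so (2) fails with $E=0$.

The horizon is also outermost. On each $\Gamma_\lambda$, solve $\Delta'\varphi=2\kappa\lambda-H\zeta$ with mean zero. Then $\varphi$ is odd in $\lambda$ and vanishes for $\lambda\ge1$. The level sets of $\lambda+\varepsilon^2\varphi$ have unit normal $\varepsilon(\partial_\lambda+\nabla'\varphi)+O(\varepsilon^3)$. Their mean curvature is odd in $\lambda$, so it equals $2\kappa\lambda\varepsilon+O(\lambda\varepsilon^3)$, which is positive for $\lambda>0$. Together with the outer spheres, they foliate the interior. The maximum principle excludes any other closed minimal hypersurface.
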